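# Optimal precision of optical phase estimation with saturating photodetectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an unknown optical phase read out by saturating photodetectors, we determine the optimal error up to constant factors. The optimization covers all states of light and all passive linear-optical receivers, with any fixed number of measurement rounds connected by feedback. Without feedback, the precision above saturation improves with the photon number as $N^{-1/4}$ at best, and finally stops improving. Postselection, squeezing and entanglement do not change this law. Laser light and one detector attain the optimum, and feedback restores the standard quantum limit deep in the oversaturation regime. For coherent light we also obtain sharp constants.

---

Optical phase measurements are most simply improved by making the probe brighter. With $M$ laser pulses of $N$ photons each, the standard quantum limit (SQL) allows a mean-square error of order $1/(MN)$. A photodetector, however, has a finite range. Once $N$ exceeds its saturation number $N_{\rm sat}$, it is no longer clear how much of the information in the light can be read out.

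In Refs. [1,2], postselection was shown to relieve saturation in the measurement of a small beam shift, and Ref. [3] applied it to a Mach-Zehnder interferometer. The work closest to ours is Ref. [4], by Li, Niu, Qin and Li. They inverted the nonlinear detector response in balanced homodyne detection of coherent light and derived an error-propagation formula. Their scheme fails under oversaturation, for which they suggested postselection. Finite photon-number resolution has been analyzed for particular squeezed probes [5], and readout noise is known to limit the quantum gain of independently measured probes under local control [6]. Phase feedback is also an established tool [7,8]. In statistics, a related penalty for nonadaptive measurements occurs in one-bit mean estimation [9,10].

In this work we optimize the probe, the receiver and the estimator together, for a phase that may lie anywhere on the circle. We prove a lower bound for every quantum probe and construct a homodyne protocol that matches it. To our knowledge, neither was known.

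Let us start with the detector model of Refs. [1,2,4], writing $S=N_{\rm sat}\ge1$. If $n$ photons arrive, the record $k$ has the density

$$
P(k|n)=\frac{e^{-[k-\mu(n)]^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}},\qquad \mu(n)=k_{\max}(1-e^{-n/S}). \tag{1}
$$

Different detections have independent noise. The parameter $g=k_{\max}^2/(\sigma^2S)$ compares the shot noise near saturation with the electronic noise. For coherent light of mean photon number $\lambda$, the Poisson generating function gives

$$
\begin{aligned}
\bar k&=k_{\max}(1-e^{-\lambda/\tilde S}),\\
\delta^2k&=\sigma^2+k_{\max}^2e^{-2\lambda/\tilde S}(e^{\lambda/\tilde S^2}-1)\le k_{\max}^2\,\frac{1+1/g}{S},
\end{aligned}\tag{2}
$$

where $\tilde S=(1-e^{-1/S})^{-1}$ lies between $S$ and $2S$. The mean is that of Ref. [4]. The second term of the variance is the photon shot noise, which was omitted there.

We allow the following protocols, consisting of $R$ rounds. In each round a fresh state of finitely many modes is prepared. The signal modes undergo the phase shift $e^{i\chi\hat N}$, where $\hat N$ is their total photon number and $\langle\hat N\rangle\le MN$. The other modes are references, which may have any energy and may be entangled with the signal. All modes then cross a passive linear network. At most $M$ outputs are detected and the rest are discarded. The state and the network may depend on earlier records and on random numbers.

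This class contains homodyne detection with any local oscillator (LO), the postselection scheme of Ref. [3], and interference between different pulses of a round. The case $R=1$ means no feedback.

Let $\mathcal E_R$ be the infimum, over protocols and estimators $\hat\chi$, of $\sup_\chi\mathbb E|\hat\chi-\chi|^2$, with phase differences taken in $[-\pi,\pi]$. Our main result is that, for $N\ge N_{\rm sat}$ and $N_{\rm sat}\le M^q$ with any fixed $q>0$,

$$
\boxed{\;\mathcal E_R\asymp\frac1{MN}+\frac1{Q^R\sqrt N}+\frac1{Q^{2R}},\qquad Q=M\sqrt{N_{\rm sat}}\;}\tag{3}
$$

Here $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $g$, $R$ and $q$. We write $c$ and $C$ for such constants. The lower bound in Eq. (3) holds for all $M,N,N_{\rm sat}\ge1$. For a given detector, the condition $N_{\rm sat}\le M^q$ covers every $M\ge2$ once $q$ is chosen large enough.

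We first prove the lower bound. The detector enters it only through

$$
w(n)=(n+1)\left[\int\frac{P(k|n)^2}{P(k|n+1)}\,dk-1\right]=(n+1)\left(e^{[\mu(n+1)-\mu(n)]^2/\sigma^2}-1\right).
$$

The exponent is at most $(g/S)e^{-2n/S}$. Convexity of the exponential and $(n+1)/S\le e^{n/S}$ then give

$$
w(n)\le\tilde g\,\frac{n+1}{S}\,e^{-2n/S}\le\tilde g\,\zeta^{2n},\qquad \zeta=e^{-1/(2S)}, \tag{4}
$$

where $\tilde g=S(e^{g/S}-1)\le e^g-1$.

Consider one round with $K\le M$ detectors. Let $f$ be a bounded real function of the records, and let $G(\mathbf n)=\mathbb E[f|\mathbf n]$ be its mean given the photon numbers. Given $\mathbf n$, the variables $P(k_j|n_j-1)/P(k_j|n_j)-1$ are independent and centered, with variances $w(n_j-1)/n_j$. Their covariances with $f$ are $G(\mathbf n-\mathbf e_j)-G(\mathbf n)$, where $\mathbf e_j$ is the $j$th unit vector. Bessel's inequality therefore yields

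$$
\sum_{j:\,n_j\ge1}\frac{n_j\,[G(\mathbf n)-G(\mathbf n-\mathbf e_j)]^2}{w(n_j-1)}\le{\rm Var}(f|\mathbf n). \tag{5}
$$

We shall bound the Fisher information $F(\chi)$ of the record density $p_\chi$, and the norm $\|\partial_\chi p_\chi\|_1$. Both are convex under mixing, and our bounds are concave in $\langle\hat N\rangle$. Since the phase shift and the detection conserve the total photon number, it suffices to treat a pure state of definite total photon number. No questions of operator domains then arise. We denote the state after the phase shift by $\psi$.

Extend the detected modes to a complete set of output modes

$$
\hat c_j=t_j\hat a_j+r_j\hat b_j,\qquad t_j,r_j\ge0,\qquad t_j^2+r_j^2=1,
$$

where $\hat a_j$ is a normalized signal mode and $\hat b_j$ a normalized reference mode. Then $[\hat c_j,\hat N]=t_j\hat a_j$ and $\sum_jt_j^2\hat a_j^\dagger\hat a_j=\hat N$.

Regard $G$ as a function of the operators $\hat n_j=\hat c_j^\dagger\hat c_j$, and set $\Delta_jG=G(\mathbf n+\mathbf e_j)-G(\mathbf n)$. This vanishes for undetected modes. Expanding $\hat N$ in the output modes and using $[\hat c_j^\dagger\hat c_l,G]=\hat c_j^\dagger(\Delta_lG-\Delta_jG)\hat c_l$, we find

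$$
\partial_\chi\mathbb Ef=\langle i[G,\hat N]\rangle=-2\sum_{j=1}^Kt_j\,{\rm Im}\,\langle\hat c_j^\dagger\,\Delta_jG\,\hat a_j\rangle. \tag{6}
$$

By Eq. (5), $\sum_j\|w(\hat n_j)^{-1/2}\Delta_jG\,\hat c_j\psi\|^2\le\mathbb Ef^2$. Since $F=\sup_f(\partial_\chi\mathbb Ef)^2/\mathbb Ef^2$, the Cauchy-Schwarz inequality gives

$$
F(\chi)\le4\sum_{j=1}^Kt_j^2\,\langle\hat a_j^\dagger\,w(\hat n_j)\,\hat a_j\rangle\le4\tilde g\,\langle\hat N\rangle. \tag{7}
$$

Thus no probe reaches Heisenberg scaling with these detectors, even locally and without optical loss.

Now let us average over the phase, denoting this average by an overbar. Fix one detector and drop its index. The operator $\zeta^{\hat n}$ conserves $\hat m_a+\hat m_b=\hat a^\dagger\hat a+\hat b^\dagger\hat b$. Its average under the phase shift is therefore its diagonal part in the basis $|m_a,m_b\rangle$.

Conjugation by $\zeta^{\hat n}$ acts as

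$$
\hat a^\dagger\to(1-p_a)\hat a^\dagger-\sqrt{p_ap_b}\,\hat b^\dagger,\qquad
\hat b^\dagger\to(1-p_b)\hat b^\dagger-\sqrt{p_ap_b}\,\hat a^\dagger,
$$

with $p_a=(1-\zeta)t^2$ and $p_b=(1-\zeta)r^2$. The diagonal element is consequently

$$
\sum_l\binom{m_a}{l}p_a^l(1-p_a)^{m_a-l}\binom{m_b}{l}p_b^l(1-p_b)^{m_b-l}.
$$

This is the probability that two independent binomial variables coincide. Let $V$ be the sum of their variances. The characteristic function of their difference has modulus at most $e^{-2V\sin^2(\vartheta/2)}\le e^{-2V\vartheta^2/\pi^2}$ for $|\vartheta|\le\pi$. By Fourier inversion, the probability is at most $\min(1,V^{-1/2})$. Moreover, $V\ge\zeta(1-\zeta)(t^2m_a+r^2m_b)$ and $\zeta(1-\zeta)\ge1/(2eS)$. Hence

$$
\overline{\zeta^{\hat n}}\le3\sqrt{\frac{S}{S+t^2\hat m_a+r^2\hat m_b}}\,. \tag{8}
$$

The phases of $\hat a^\dagger$ and $\hat a$ cancel in Eq. (7). Using $w(n)\le\tilde g\zeta^n$ and $S\ge t^2$, the average of $t^2\hat a^\dagger w(\hat n)\hat a$ is thus at most $3\tilde g\sqrt{St^2\hat m_a}$. Summing over the detectors and using concavity of the square root, we obtain the first sum rule,

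$$
\overline F\le12\,\tilde g\,\sqrt{S K\langle\hat N\rangle}\le12\,\tilde g\,Q\sqrt N. \tag{9}
$$

The information can be of order $N$ near one phase, but its average over all phases grows only as $\sqrt N$.

We need a second sum rule, which does not involve $N$ at all. Take $|f|\le1$, fix one detector again, and introduce $\hat c_\perp=r\hat a-t\hat b$. Since $\hat a=t\hat c+r\hat c_\perp$ and $\langle\hat c^\dagger\Delta G\,\hat c\rangle$ is real, this detector contributes at most $2tr\,|\langle\hat c^\dagger\Delta G\,\hat c_\perp\rangle|$ to Eq. (6).

Expand in the photon number of $\hat c$, as $\psi=\sum_n|n\rangle\psi_n$ and $\Delta G=\sum_n|n\rangle\langle n|\otimes G_n$. Here $G_n$ is the conditional mean of a function of the other records. By the Cauchy-Schwarz inequality, this function is bounded by

$$
\ell_n=\int|P(k|n+1)-P(k|n)|\,dk\le\sqrt{\frac{w(n)}{n+1}}\,.
$$

The mode $\hat c_\perp$ is a combination $\sum_lu_l\hat c_l$ of the other outputs, with $\sum_l|u_l|^2=1$. Hence $[\hat c_\perp,G_n]=\sum_lu_l\,\Delta_lG_n\,\hat c_l$, and Eq. (5) applied to the other detectors gives $\|[\hat c_\perp,G_n]\|\le\sqrt{\tilde g}\,\ell_n$.

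Put $T=(1+\hat c_\perp^\dagger\hat c_\perp)^{1/2}$. From $\|T\phi\|^2=\|\phi\|^2+\|\hat c_\perp\phi\|^2$ and the commutator bound, we get $\|TG_nT^{-1}\|\le(1+\sqrt{\tilde g})\ell_n$. In each photon-number sector, the positive matrix $T^{-1/2}G_nTG_nT^{-1/2}$ is similar to $G_nTG_nT^{-1}$. Bounding the spectral radius by the norm gives the Heinz-type estimate

$$
\|T^{-1/2}G_nT^{1/2}\|^2\le\|G_n\|\,\|TG_nT^{-1}\|\le C\ell_n^2 .
$$

We also have $\hat c_\perp^\dagger T^{-1}\hat c_\perp\le T$, and $\sqrt{n+1}\,\ell_n\le\sqrt{\tilde g}\,\zeta^n$ by Eq. (4). It follows that

$$
\begin{aligned}
|\langle\hat c^\dagger\Delta G\,\hat c_\perp\rangle|
&\le\sum_n\sqrt{n+1}\,|\langle\psi_{n+1}|G_n\hat c_\perp|\psi_n\rangle|\\
&\le C\sum_n\zeta^n\,\|T^{1/2}\psi_{n+1}\|\,\|T^{1/2}\psi_n\|\\
&\le C\,\langle T\zeta^{\hat n}\rangle\le C\,\langle(1+\hat m_a+\hat m_b)^{1/2}\zeta^{\hat n}\rangle .
\end{aligned}
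$$

The last expression is independent of $f$, and $\hat m_a+\hat m_b$ commutes with $\hat N$. Since $t^2r^2(1+m_a+m_b)\le S+t^2m_a+r^2m_b$, Eq. (8) bounds the averaged contribution of each detector by $C\sqrt S$. Therefore $\overline{\|\partial_\chi p_\chi\|_1}\le CK\sqrt S$, and

$$
\int\sup_\chi p_\chi(\mathbf k)\,d\mathbf k\le1+2\pi\,\overline{\|\partial_\chi p_\chi\|_1}\le CQ\equiv Z. \tag{10}
$$

The left side is the Shtarkov sum, whose logarithm is known as maximal leakage [11]. It measures how many phases one round can tell apart.

We can now combine the rounds. Give $\chi$ the uniform prior and condition on the random numbers of the protocol. Let $Y_s$ collect the records of the first $s$ rounds. Equation (10) holds for every history, so integrating out the last round first gives $\int\sup_\chi p_\chi(Y_s)\,dY_s\le Z^s$. This is the usual composition property of maximal leakage [11].

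The total Fisher information obeys the chain rule

$$
F_{\rm tot}(\chi)=\sum_{s=1}^R\int p_\chi(Y_{s-1})\,F_s(\chi|Y_{s-1})\,dY_{s-1}.
$$

We bound it in two ways. The first uses Eq. (7). In the second, we replace $p_\chi(Y_{s-1})$ by its supremum over $\chi$ and then use Eq. (9). The results are

$$
\overline F_{\rm tot}\le4\tilde gRMN,\qquad
\overline F_{\rm tot}\le12\tilde gQ\sqrt N\sum_{s=1}^RZ^{s-1}\le CQ^R\sqrt N. \tag{11}
$$

To convert these into errors, we use a circular form of the van Trees argument [12]. Let $\varepsilon=\hat\chi-\chi$ and $\kappa=\mathbb E\cos\varepsilon$. Integration by parts in $\chi$ gives $\kappa=\mathbb E[\sin\varepsilon\;\partial_\chi\ln p_\chi]$. Hence $\kappa^2\le(1-\kappa^2)\overline F_{\rm tot}$, and

$$
\mathbb E\varepsilon^2\ge2(1-\kappa)\ge1-\kappa^2\ge\frac1{1+\overline F_{\rm tot}}. \tag{12}
$$

With Eq. (11), this gives the first two terms of Eq. (3). For the third, the bound on the Shtarkov sum implies $\Pr(|\varepsilon|\le u)\le Z^Ru/\pi$. Choosing $u=\pi/(2Z^R)$ gives $\mathbb E\varepsilon^2\ge\pi^2/(8Z^{2R})$. The worst-case error is at least the prior average, so the lower bound is proved.

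Next we show that laser light attains this bound. We mix each pulse with an LO on a 50/50 beam splitter, as in Ref. [4], and read only one output. The pulse is attenuated to $2\tilde S/h^2$ photons. The LO has the same strength and is phased to cancel the signal at $\chi=\theta$. The detector then receives

$$
\lambda=\frac{4\tilde S}{h^2}\sin^2\frac{\chi-\theta}{2}. \tag{13}
$$

It is unsaturated in a window of width about $h$ around $\theta$. The photon budget permits any $h\ge h_*=\sqrt{2\tilde S/N}$, and $h_*\le2\sqrt{S/N}\le2$.

Starting from $\hat\chi_0=0$ and $\delta_0=1$, define for round $s$

$$
h_s=\max\left(h_*,\frac{\delta_{s-1}}{M}\right),\qquad W_s=\max(h_*,\delta_{s-1}),\qquad \delta_s^2=\frac{h_sW_s}{MS}. \tag{14}
$$

By induction, $h_s\le W_s\le2$ and $\delta_s\ge Q^{-s}$. Also $\nu\equiv Mh_s/W_s\ge1$.

For each of the $M$ pulses, draw $h$ and $\theta$ independently and record them. The width obeys $\Pr(h>y)=\sqrt{h_s/y}$ for $y\ge h_s$. The center has density proportional to $(W_s+|\theta-\hat\chi_{s-1}|)^{-2}$ on the circle. Let $\hat\chi_s$ maximize the likelihood of this round's data. The heavy tails in $h$ and $\theta$ protect against rare large errors, which would otherwise dominate the mean square.

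To analyze round $s$, condition on the past and set $\rho=1+|\hat\chi_{s-1}-\chi|/W_s$. The normalizing integral for $\theta$ lies between $1/W_s$ and $2/W_s$. Its density is thus at most $1/W_s$ everywhere, and at least $1/(5W_s\rho^2)$ within $W_s/2$ of $\chi$.

The law of a record depends on the two phases only through $\chi-\theta$. Equation (9), applied to one pulse and one detector, therefore bounds the information of the whole round at every phase:

$$
F\le\frac{CMS}{W_sh_s}=\frac{C}{\delta_s^2}. \tag{15}
$$

We next bound the overlap $B(u)=\int\sqrt{p_\chi p_{\chi+u}}$ of the round's data. By symmetry we may take $0<u\le\pi$. Choose $y\in[h_s,W_s]$ and consider the event

$$
y\le h\le2y,\qquad \phi\equiv\chi-\theta\in[h/8,\,h/4].
$$

It has probability at least $c\sqrt{h_sy}/(W_s\rho^2)$. On this event, $\lambda/\tilde S\le1/16$ at the phase $\chi$. At $\chi+u$, the same quantity is larger by

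$$
\frac4{h^2}\sin\left(\phi+\frac u2\right)\sin\frac u2\ge\frac{u}{8h}.
$$

Here we used $\sin(u/2)\ge u/\pi$ and $\sin(\phi+u/2)\ge\sin(h/8)\ge h/9$, which hold because $h\le4$. By Eq. (2), the two mean records differ by $D\ge c\,k_{\max}\min(1,u/y)$.

Two densities $p,p'$ whose means differ by $D$, and whose variances are at most $V_k$, satisfy

$$
1-\int\sqrt{pp'}\ge\frac{D^2}{8V_k+2D^2}.
$$

This follows by measuring $k$ from the midpoint of the means and applying the Cauchy-Schwarz inequality to $\int k\,(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})\,dk$. With the variance bound in Eq. (2) and independence of the pulses, we obtain

$$
-\ln B(u)\ge\frac{c}{\rho^2}\,\frac{M\sqrt{h_sy}}{W_s}\,\min\left(1,\frac{Su^2}{y^2}\right). \tag{16}
$$

Write $v=|u|/\delta_s$, and take for $y$ the point of $[h_s,W_s]$ nearest to $\sqrt S\,|u|$. The right side of Eq. (16) is then $c/\rho^2$ times $v^2$, $\nu^{3/4}v^{1/2}$ or $\sqrt{M\nu}$, according as $\sqrt S\,|u|$ lies below, inside or above that interval. Since $S\le M^q$, we have $v\le\pi Q^R\le\pi M^{R(1+q/2)}$. In all three cases, therefore,

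$$
B(u)\le e^{-cv^\gamma/\rho^2}\quad\text{for }v\ge1,\qquad \gamma=\frac1{R(2+q)}. \tag{17}
$$

We turn this into a tail bound by the likelihood-ratio method of Ref. [13]. Let $\Lambda(u)=p_{\chi+u}/p_\chi$. If $|\hat\chi_s-\chi|\ge u_0$, then $\Lambda\ge1$ somewhere on $[u_0,2\pi-u_0]$, so that

$$
1\le\Lambda(u_0)^{3/4}+\int_{u_0}^{2\pi-u_0}|\partial_u\Lambda^{3/4}|\,du .
$$

The Cauchy-Schwarz inequality gives $\mathbb E\Lambda^{3/4}\le\sqrt{B(u)}$ and $\mathbb E|\partial_u\Lambda^{3/4}|\le\frac34\sqrt{B(u)F(\chi+u)}$. Hence

$$
\Pr(|\hat\chi_s-\chi|\ge u_0)\le\sqrt{B(u_0)}+\frac34\int_{u_0\le|u|\le\pi}\sqrt{B(u)F(\chi+u)}\,du. \tag{18}
$$

Insert Eqs. (15) and (17) and use $e^{-x}\le m!/x^m$. For $v\ge1$ and any integer $m>1/\gamma$, this gives

$$
\Pr(|\hat\chi_s-\chi|\ge v\delta_s)\le C_m\,\rho^{2m}\,v^{1-\gamma m}.
$$

Every conditional moment of $|\hat\chi_s-\chi|/\delta_s$ is thus bounded by a constant times a power of $\rho$. But $\rho\le1+|\hat\chi_{s-1}-\chi|/\delta_{s-1}$, and $\rho\le1+\pi$ in the first round. By induction, all moments are bounded in every round, uniformly in $\chi$. In particular, $\mathcal E_R\le C\delta_R^2$.

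It remains to solve Eq. (14), which implies

$$
\delta_s^2\le\max\left\{\frac4{MN},\ \frac{2\delta_{s-1}}{Q\sqrt N},\ \frac{\delta_{s-1}^2}{Q^2}\right\}.
$$

Induction gives $\delta_s\le\max(2/\sqrt N,Q^{-s})$. Inserting this for $\delta_{R-1}$ and using $Q\ge M$, we find that $\delta_R^2$ is at most four times the right side of Eq. (3). This completes the proof of Eq. (3).

For coherent signal and reference light, we can also find sharp constants. Let $4\eta(x)$ be the Fisher information of one record about the amplitude $x=\sqrt\lambda$, so that an ideal photon counter has $\eta=1$. Define

$$
\eta_*=\sup_x\eta(x),\qquad A=\int_0^\infty\eta(x)\,dx .
$$

Behind any passive network, the records are independent. The amplitudes are $x_j=|\alpha_je^{i\chi}+\beta_j|$, with $\sum_j|\alpha_j|^2\le MN$. Hence $F=\sum_j4\eta(x_j)(\partial_\chi x_j)^2$. Each $x_j$ satisfies $|\partial_\chi x_j|\le|\alpha_j|$ and is monotone on two half-circles. Changing the integration variable from $\chi$ to $x_j$ gives $\overline F\le(4A/\pi)\sum_j|\alpha_j|$. For one round we thus have

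$$
F\le4\eta_*MN,\qquad \overline F\le\frac{4A}{\pi}M\sqrt N. \tag{19}
$$

Both constants are optimal. A highly transmitting beam splitter with a strong LO realizes any $\alpha<\sqrt N$ and any $\beta$. The choice $\beta=(-\alpha+ix)e^{i\chi_0}$ gives $4\eta(x)\alpha^2$ per pulse at $\chi=\chi_0$, which approaches the first bound. The choice $\beta=-\alpha e^{i\theta}$, with $\theta$ uniformly random, gives at every phase

$$
F_1=\frac{4\alpha}{\pi}\int_0^{2\alpha}\eta(x)\sqrt{1-\frac{x^2}{4\alpha^2}}\,dx
$$

per pulse. The ratio of $F_1$ to $4A\alpha/\pi$ tends to one as $\alpha\to\infty$.

For this second scheme at fixed large $\alpha$, the argument leading to Eq. (16) gives $B(u)\le e^{-c'Mu^2}$ for some $c'>0$. The likelihood is smooth, and its score is bounded by $e^{C'(1+|k|)}$, which is square integrable. The maximum-likelihood estimator is therefore consistent and asymptotically normal, with variance $1/(MF_1)$ [14]. Equation (18) makes its scaled squared error uniformly integrable. Together with Eqs. (12) and (19), this shows that the optimal error for coherent light without feedback is

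$$
\delta^2\chi\simeq\frac{\pi}{4AM\sqrt N}\qquad(M\to\infty,\ \text{then }N\to\infty). \tag{20}
$$

The function $\eta$ becomes explicit for large $S$. If $\bar w$ is the Poisson mean of $w(n)$, then

$$
\frac{\lambda(\partial_\lambda\bar k)^2}{\delta^2k}\le\eta\le\frac{\bar w}{1+\bar w}. \tag{21}
$$

The left inequality is the Cramér-Rao bound for the statistic $k$. For the right one, note that $\partial_\lambda\mathbb Ef=\mathbb E\Delta G$. The Poisson Cramér-Rao bound gives ${\rm Var}\,G\ge\lambda(\mathbb E\Delta G)^2$. Equation (5) gives

$$
\mathbb E\,{\rm Var}(f|n)\ge\lambda\,\mathbb E[(\Delta G)^2/w]\ge\lambda(\mathbb E\Delta G)^2/\bar w .
$$

Adding the two variances and optimizing over $f$ proves Eq. (21).

By Eq. (4), $\bar w\le(\tilde g/S)(1+\lambda)\exp[-\lambda(1-e^{-2/S})]$. Put $\lambda=S\xi$ and let $S\to\infty$ at fixed $g$. With Eq. (2), both bounds on $\eta$ tend to $g\xi/(e^{2\xi}+g\xi)$, locally uniformly in $\xi$, and they are dominated by $C(1+\xi)e^{-\xi/2}$. Hence

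$$
\eta_*\to\frac{g}{g+2e},\qquad \frac{A}{\sqrt S}\to\int_0^\infty\frac{g\,x^2\,dx}{e^{2x^2}+g\,x^2}. \tag{22}
$$

In this limit the best working point is $\lambda=N_{\rm sat}/2$.

Below we illustrate the results with the values $N_{\rm sat}=10^{17}$ and $M=10^9$ quoted in Ref. [4], for which $q=2$ suffices. Table I lists the three regimes of Eq. (3). Each additional round multiplies both crossover photon numbers by $M^2N_{\rm sat}$.

**TABLE I.** Regimes of the optimal precision. The crossovers are given up to constant factors, and the last two columns use $N_{\rm sat}=10^{17}$ and $M=10^9$.

| Range of $N$ | $\mathcal E_R$ | Scaling of $\delta\chi$ | $R=1$ | $R=2$ |
|---|---|---|---|---|
| $N_{\rm sat}$ to $Q^{2R}/M^2$ | $1/(MN)$ | $N^{-1/2}$ | $N\sim10^{17}$ | $10^{17}$ to $10^{52}$ |
| $Q^{2R}/M^2$ to $Q^{2R}$ | $1/(Q^R\sqrt N)$ | $N^{-1/4}$ | $10^{17}$ to $10^{35}$ | $10^{52}$ to $10^{70}$ |
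| above $Q^{2R}$ | $1/Q^{2R}$ | constant | above $10^{35}$ | above $10^{70}$ |

For instance, take $N=10^{20}$ and assume $g=1$. Equation (22) gives $\eta_*\simeq0.155$ and $A\lesssim0.157\sqrt{N_{\rm sat}}$. By Eqs. (12) and (19), every fixed receiver for coherent light then has a worst-case error at least about $10^2$ times the local limit $1/(4\eta_*MN)$. This includes receivers that use postselection. A single update of the settings restores SQL scaling at any realistic intensity, so that saturation ceases to be the limiting factor.

To summarize, we have determined the optimal order of the phase error in the presence of saturation, as a function of the photon number, the number of detections, the saturation number and the number of rounds. The lower bound rests on the two sum rules, Eqs. (9) and (10), which hold for all quantum probes and for any detector obeying Eq. (4). They show that postselection can retain the SQL far above saturation only in a narrow range of phases. To retain it for every phase, feedback is necessary, and it is sufficient in the range given in Table I.

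The constants in Eq. (3) have not been optimized for nonclassical light. Our bounds also do not cover Kerr-type phase shifts, repeated passes through the sample, active or nonlinear elements in the receiver, or storage of light between rounds.

---

[1] J. Harris, R. W. Boyd, and J. S. Lundeen, Phys. Rev. Lett. **118**, 070802 (2017).

[2] L. Xu, Z. Liu, A. Datta, G. C. Knee, J. S. Lundeen, Y.-q. Lu, and L. Zhang, Phys. Rev. Lett. **125**, 080501 (2020).

[3] J. Li, Y. Niu, L. Qin, and X.-Q. Li, arXiv:2411.16334.

[4] J. Li, Y. Niu, L. Qin, and X.-Q. Li, *Optical phase estimation via homodyne measurement in the presence of saturation effect of photodetectors*, arXiv:2501.06768.

[5] P. Liu, P. Wang, W. Yang, G. R. Jin, and C. P. Sun, arXiv:1611.05997; P. Liu and G. R. Jin, arXiv:1801.00555.

[6] Y. L. Len, T. Gefen, A. Retzker, and J. Kołodyński, Nat. Commun. **13**, 6971 (2022).

[7] H. M. Wiseman, Phys. Rev. Lett. **75**, 4587 (1995).

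[8] J.-Z. Huang, C. Fang, and G. Zeng, arXiv:1803.08637.

[9] A. Kipnis and J. C. Duchi, arXiv:1901.03403.

[10] I. Lau and J. Scarlett, arXiv:2609.08564.

[11] Yu. M. Shtarkov, Probl. Inf. Transm. **23**, 175 (1987); I. Issa, A. B. Wagner, and S. Kamath, IEEE Trans. Inf. Theory **66**, 1625 (2020).

[12] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[13] I. A. Ibragimov and R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory* (Springer, 1981), Chap. I.

[14] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Theorem 5.39 and Lemma 7.6.
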